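\documentclass[11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\cp}{\mb{CP}^1}
\newcommand{\mero}{\mathcal{M}}
\newcommand{\alia}{\mf{A}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ad}{\mathrm{ad}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\title{Hereditary Automorphic Lie Algebras by Orders of Vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knibbeler, Lombardo and Sanders proved that the structure constants of a hereditary Automorphic Lie Algebra are given by a $2$-cocycle on a root system with values $0$ and $1$. We give a short proof of this theorem. Over the field of automorphic functions the algebra has an ordinary Chevalley basis, and the order of a root vector at a point is an additive function of the root. Reducing these orders modulo the order of the stabiliser produces the normal form, and the cocycle is $\lfloor a+b\rfloor-\lfloor a\rfloor-\lfloor b\rfloor$. The Killing form and the abelianisation can be read off from this formula.

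\bigskip
\noindent\textbf{AMS Subject Classification Numbers}\\
17B05, 17B22, 17B65.

\bigskip
\noindent\textbf{Key words}\\
Automorphic Lie Algebras, Chevalley Basis, Cocycles on Root Systems
\end{abstract}

\section{Introduction}
An Automorphic Lie Algebra \cite{LM} consists of the rational maps from $\cp$ to a simple complex Lie algebra $\mf{g}$ that commute with the actions of a finite group $G$ and have their poles in a prescribed set $\Gamma$. It is called hereditary if it has a Cartan subalgebra generated by elements with constant eigenvalues. The main result of Knibbeler, Lombardo and Sanders \cite[Theorems 7.7, 7.10 and 7.13]{KLS} is that such an algebra has a basis over the automorphic functions which differs from a Chevalley basis only by monomials $\mb{I}^{\omega^2(\alpha,\beta)}$ in the structure constants. Here $\omega^2$ is a symmetric $2$-cocycle on the root system, its components take the values $0$ and $1$, and its values on opposite roots are determined by the fixed point algebras of the stabilisers.

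The proof in \cite{KLS} begins with the characters of the binary polyhedral groups and the Cohen--Macaulay property of isotypical components, which lead to the rank and the determinant of the module of invariant vectors. These are combined with the evaluation lemma of \cite{NSS}, the Quillen--Suslin theorem, and the vanishing of the symmetric second cohomology of root systems \cite{KLScoh}. The bound $\omega^2\le1$ comes last, from a count of the zeros of the determinant.

The proof below uses none of these ingredients. We first allow poles everywhere. The Lie algebra is then split over a field, so it has a Chevalley basis. We observe that the leading Laurent coefficients of its root vectors are root vectors of $\mf{g}$, which makes their orders additive (Lemma \ref{lem:leading}). Then we rescale each root vector so that its orders outside $\Gamma$ are nonnegative and as small as possible (Theorem \ref{thm:main}). The cocycle arises as an explicit coboundary, and its values are visible in its formula. The only substantial result we quote is the existence of Chevalley bases in characteristic zero. The argument is the same for all $G$ and all $\Gamma$.

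Several of the ideas have been used before. Lemma \ref{lem:descent} is Speiser's lemma of Galois descent \cite{Speiser}, and descent is a standard tool for twisted loop algebras \cite{Pianzola}. Rescaling root vectors by a character of the root lattice is how one untwists a loop algebra \cite[Proposition 8.5]{Kac}, and rounded linear functions of roots describe parahoric subgroups, whose relation to equivariant bundles is developed in \cite{BS}. For Automorphic Lie Algebras the closest work is that of Knibbeler \cite{K}, with its modular predecessor \cite{KLV}. These papers obtain the cocycle from the residues of an additive function when the action on $\mf{g}$ extends to $\mathrm{SL}_2(\mb{C})$, by means of an explicit intertwiner. Our final divisibility argument also occurs in \cite[Section 2]{K}, for scalar forms. Duffield, Knibbeler and Lombardo \cite{DKL} describe the local structure for arbitrary actions in terms of Kac coordinates. What we add is that the hereditary hypothesis alone supplies the additive functions and a global basis realising them. We know of no earlier proof for all hereditary algebras other than that of \cite{KLS}.

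Section \ref{sec:functions} fixes notation and recalls descent. Section \ref{sec:orders} treats the orders of root vectors, and Section \ref{sec:cocycle} contains the theorem and its consequences. The appendices are not needed for the proof. The first gives an example, and the second recovers the determinant of invariant vectors.

\section{Automorphic Functions and Invariant Vectors}
\label{sec:functions}
Let $G$ be a finite group of M\"obius transformations and $\Gamma\subset\cp$ a finite, nonempty, $G$-stable set. Write $\mero$ for the field of rational functions on $\cp$ and $S$ for the ring of those without poles outside $\Gamma$, and put
\[\mb{K}=\mero^G,\qquad T=S^G.\]
Let $\nu_\lambda$ be the order of the stabiliser $G_\lambda$ of a point $\lambda$. The finitely many orbits on which $\nu_\lambda>1$ are called exceptional. We denote them by $\Gamma_i$, $i\in\Omega$, and the corresponding orders by $\nu_i$.

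If $V$ is a finite dimensional $G$-module, an invariant vector $x\in(V\otimes\mero)^G$ is a rational map with $x(\theta\lambda)=\theta x(\lambda)$ for all $\theta\in G$. The group $G_\lambda$ is cyclic. For a generator $\theta$ there is a local coordinate $z$ at $\lambda$ with $z\circ\theta=\zeta z$, where $\zeta$ is a primitive root of unity of order $\nu_\lambda$. A nonzero invariant vector has an expansion $x=z^m(v+O(z))$ with $v\neq0$. We call $m=\ord_\lambda x$ its \emph{order} and $v$ its \emph{leading coefficient}. The order is constant on orbits, and equivariance gives
\begin{equation}
\label{eq:local}
\theta v=\zeta^m v.\qquad\text{In particular, }\ \nu_\lambda\mid\ord_\lambda f\ \text{ for all } f\in\mb{K}^\ast.
\end{equation}

For each orbit $O=G\lambda$ choose any point $\lambda'\in\Gamma$ and a rational function $f$ with divisor $\lambda-\lambda'$, and define
\[\mb{I}_O=\prod_{\theta\in G}f\circ\theta\in T,\qquad \mb{I}_i=\mb{I}_{\Gamma_i}.\]
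Outside $\Gamma$, the function $\mb{I}_O$ has order $\nu_\lambda$ on $O$ and order zero elsewhere. Up to constants, the $\mb{I}_i$ are the quotients of powers of ground forms used in \cite{KLS}, with an arbitrary choice of pole orbit for each $i$. If $\Gamma_i\subset\Gamma$, one may take $\mb{I}_i=1$.

\begin{Lemma}
\label{lem:descent}
The space $(V\otimes\mero)^G$ has a $\mb{K}$-basis which is also an $\mero$-basis of $V\otimes\mero$. Every element of $(V\otimes\mero)^G$ is carried into $(V\otimes S)^G$ by some nonzero factor in $T$.
\end{Lemma}
\begin{proof}
Take $\lambda$ with trivial stabiliser, and $f\in\mero$ with value $1$ at $\lambda$ and $0$ on the rest of its orbit. The invariant vector $\sum_{\theta\in G}\theta(v\otimes f)$ has value $v$ at $\lambda$. Letting $v$ run through a basis of $V$, we obtain an $\mero$-basis of $V\otimes\mero$ consisting of invariant vectors. The coordinates of an invariant vector in this basis are unique, hence invariant. For the second statement, remove the poles outside $\Gamma$ with powers of the functions $\mb{I}_O$.
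\end{proof}

\section{The Orders of Root Vectors}
\label{sec:orders}
Let $G$ act by automorphisms on a simple complex Lie algebra $\mf{g}$ of rank $N$. We consider the Automorphic Lie Algebra $\alia$ and the larger Lie algebra $\mf{L}$ over the field $\mb{K}$,
\[\alia=(\mf{g}\otimes S)^G\ \subset\ \mf{L}=(\mf{g}\otimes\mero)^G.\]

\begin{Definition}[\cite{KLS}]
A subalgebra $\mf{h}\subset\alia$ is a Cartan subalgebra (CSA) if it is its own centraliser and, for every $h\in\mf{h}$, the $T$-module $\alia$ is generated by eigenvectors of $\ad(h)$ with eigenvalues in $T$. It has constant spectrum if it is generated over $T$ by elements whose eigenvalues lie in $\mb{C}$. The algebra $\alia$ is hereditary if it has a constant spectrum CSA.
\end{Definition}

We need the following classical facts \cite[Chapter VIII, \S2 and \S4]{Bourbaki}. In a semisimple Lie algebra over a field of characteristic zero, a subalgebra that is its own centraliser and consists of $\ad$-diagonalisable elements is a splitting CSA. Let $\Phi$ be its root system and $\Phi_0=\Phi\cup\{0\}$. The root spaces are one-dimensional. The algebra has a \emph{Chevalley basis}, formed by the simple coroots $h_j$ and root vectors $e_\alpha$, $\alpha\in\Phi$, with
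\begin{equation}
\label{eq:chevalley}
[h_j,e_\alpha]=\alpha(h_j)e_\alpha,\qquad [e_\alpha,e_{-\alpha}]=h_\alpha,\qquad [e_\alpha,e_\beta]=\epsilon(\alpha,\beta)e_{\alpha+\beta}\quad(\alpha+\beta\in\Phi).
\end{equation}
Here $h_\alpha\in\sum_j\mb{Z}h_j$ is the coroot of $\alpha$, the $\epsilon(\alpha,\beta)$ are nonzero integers, and the remaining brackets vanish. In particular, root vectors for $\alpha$ and $\beta$ have a nonzero bracket whenever $\alpha+\beta\in\Phi_0$.

From now on $\mf{h}$ is a constant spectrum CSA of $\alia$.

\begin{Lemma}
\label{lem:split}
The Lie algebra $\mf{L}$ is semisimple and $\mb{K}\mf{h}$ is a splitting CSA. Its simple coroots $h_1,\ldots,h_N$ form a $T$-basis of $\mf{h}$.
\end{Lemma}
\begin{proof}
By Lemma \ref{lem:descent}, $\mf{L}\otimes_{\mb{K}}\mero=\mf{g}\otimes\mero$. So $\mf{L}$ is semisimple, with the rank and dimension of $\mf{g}$. Since $\alia$ spans $\mf{L}$, the commuting operators $\ad(h)$, $h\in\mf{h}$, are diagonalisable on $\mf{L}$. An element of $\mf{L}$ that commutes with $\mf{h}$ is carried into $\alia$, and hence into $\mf{h}$, by a nonzero factor in $T$. Thus $\mb{K}\mf{h}$ is a splitting CSA.

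Let $\mf{t}$ be the $\mb{C}$-span of the generators of $\mf{h}$ with constant eigenvalues. The roots take constant values on $\mf{t}$ and the Cartan matrix is invertible, so $\mf{t}\subset\sum_j\mb{C}h_j$. Equality holds because $\mf{t}$ spans the $N$-dimensional space $\mb{K}\mf{h}$. Finally, $\mf{h}=T\mf{t}$.
\end{proof}

Fix a Chevalley basis (\ref{eq:chevalley}) of $\mf{L}$ and keep the notation $\mf{t}=\sum_j\mb{C}h_j$. For $\lambda\notin\Gamma$ define
\[s_\lambda(\alpha)=\ord_\lambda e_\alpha\quad(\alpha\in\Phi),\qquad s_\lambda(0)=0.\]
We call a map $s:\Phi_0\to\mb{Z}$ \emph{additive} if $s(\alpha+\beta)=s(\alpha)+s(\beta)$ whenever $\alpha,\beta,\alpha+\beta\in\Phi_0$. An additive map is determined by its values on the simple roots, since it is odd and every other positive root is the sum of a positive root and a simple root.

\begin{Lemma}
\label{lem:leading}
Let $\lambda\notin\Gamma$ and let $v_\alpha$ be the leading coefficient of $e_\alpha$ at $\lambda$. Then the $h_j(\lambda)$ form a basis of a CSA $\mf{h}(\lambda)$ of $\mf{g}$, and
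\[\mf{g}=\mf{h}(\lambda)\oplus\bigoplus_{\alpha\in\Phi}\mb{C}v_\alpha\]
is its root space decomposition. Moreover, $s_\lambda$ is additive.
\end{Lemma}
\begin{proof}
Each $h\in\mf{t}$ is holomorphic at $\lambda$ and $\alpha(h)$ is constant, so the lowest order terms of $[h,e_\alpha]=\alpha(h)e_\alpha$ give
\[[h(\lambda),v_\alpha]=\alpha(h)v_\alpha.\]
Therefore evaluation at $\lambda$ is injective on $\mf{t}$, and the $v_\alpha$ are weight vectors, with distinct nonzero weights, for its abelian image $\mf{h}(\lambda)$. As $\dim\mf{g}=N+|\Phi|$, this proves the first statement.

If $\alpha,\beta\in\Phi$ and $\alpha+\beta\in\Phi_0$, it follows that $[v_\alpha,v_\beta]\ne0$. Hence $[e_\alpha,e_\beta]$ has order exactly $s_\lambda(\alpha)+s_\lambda(\beta)$. By (\ref{eq:chevalley}) its order is also $s_\lambda(\alpha+\beta)$, where for $\beta=-\alpha$ we use $h_\alpha(\lambda)\neq0$.
\end{proof}

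The lemma identifies $\Phi$ with the root system of $\mf{g}$ relative to $\mf{h}(\lambda)$. At a point where the $e_\alpha$ have no zeros or poles, our basis evaluates to a Chevalley basis of $\mf{g}$ with the same $\epsilon$. Multiplying the $e_\alpha$ by constants, we can therefore give $\epsilon$ the values it has for any chosen Chevalley basis of $\mf{g}$.

\section{The Cocycle of a Hereditary Automorphic Lie Algebra}
\label{sec:cocycle}
A $2$-cocycle on $\Phi_0$ is a function $\omega^2(\alpha,\beta)$, defined when $\alpha,\beta,\alpha+\beta\in\Phi_0$, such that
\[\omega^2(\beta,\gamma)-\omega^2(\alpha+\beta,\gamma)+\omega^2(\alpha,\beta+\gamma)-\omega^2(\alpha,\beta)=0\]
whenever all terms are defined. For $n\in\mb{Z}^\Omega$ we write $\mb{I}^n=\prod_{i\in\Omega}\mb{I}_i^{n_i}$.

\begin{Theorem}
\label{thm:main}
Let $\alia$ be a hereditary Automorphic Lie Algebra with constant spectrum CSA $\mf{h}$. Then $\mf{h}(\lambda)$ is a CSA of $\mf{g}$ for every $\lambda\notin\Gamma$, and there are elements $x_\alpha$ such that
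\begin{equation}
\label{eq:basis}
\alia=\mf{h}\oplus\bigoplus_{\alpha\in\Phi}Tx_\alpha,\qquad \mf{h}=Th_1\oplus\ldots\oplus Th_N,
\end{equation}
and the nonzero brackets of these generators are given by
\begin{equation}
\label{eq:brackets}
\begin{aligned}
{}[h_j,x_\alpha]&=\alpha(h_j)\,x_\alpha,\\
[x_\alpha,x_{-\alpha}]&=\mb{I}^{\omega^2(\alpha,-\alpha)}h_\alpha,\\
[x_\alpha,x_\beta]&=\epsilon(\alpha,\beta)\,\mb{I}^{\omega^2(\alpha,\beta)}x_{\alpha+\beta}\qquad(\alpha+\beta\in\Phi).
\end{aligned}
\end{equation}
Here $\omega^2$ is a symmetric $2$-cocycle with values in $\{0,1\}^\Omega$. It has the form
\begin{equation}
\label{eq:floor}
\omega^2_i(\alpha,\beta)=\left\lfloor\frac{s_i(\alpha)+s_i(\beta)}{\nu_i}\right\rfloor-\left\lfloor\frac{s_i(\alpha)}{\nu_i}\right\rfloor-\left\lfloor\frac{s_i(\beta)}{\nu_i}\right\rfloor
\end{equation}
for additive maps $s_i:\Phi_0\to\mb{Z}$, with $s_i=0$ if $\Gamma_i\subset\Gamma$. In particular, $\alia\cong\mf{g}\otimes T$ if $\Gamma$ contains all exceptional orbits.
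\end{Theorem}
\begin{proof}
The statements about $\mf{h}$ are in Lemmas \ref{lem:split} and \ref{lem:leading}.

For each simple root $\alpha$, choose a product $c(\alpha)$ of integer powers of the $\mb{I}_O$ such that $c(\alpha)e_\alpha$ has order zero at all nonexceptional points outside $\Gamma$. This is possible because $\mb{I}_O$ has simple zeros on a nonexceptional orbit $O\not\subset\Gamma$. Extend $c$ to a homomorphism $\mb{Z}\Phi\to\mb{K}^\ast$ and replace every $e_\alpha$ by $c(\alpha)e_\alpha$. This preserves (\ref{eq:chevalley}). By additivity, we now have $s_\lambda=0$ at all nonexceptional points outside $\Gamma$.

Put $s_i=s_\lambda$ for $\lambda\in\Gamma_i$ if $\Gamma_i\not\subset\Gamma$, and $s_i=0$ otherwise. Define
\[n_i(\alpha)=\lfloor s_i(\alpha)/\nu_i\rfloor,\qquad x_\alpha=\mb{I}^{-n(\alpha)}e_\alpha.\]
At any $\lambda\notin\Gamma$, the order of $x_\alpha$ is the remainder of $s_\lambda(\alpha)$ on division by $\nu_\lambda$. Thus
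\[0\le\ord_\lambda x_\alpha<\nu_\lambda,\]
and in particular $x_\alpha\in\alia$.

Write an arbitrary $x\in\alia$ as $x=\sum_j f_jh_j+\sum_\alpha f_\alpha x_\alpha$ with coefficients in $\mb{K}$, and let $\lambda\notin\Gamma$. By Lemma \ref{lem:leading}, the leading coefficients of the nonzero terms are linearly independent. Poles therefore cannot cancel, and each term is holomorphic at $\lambda$. So each nonzero $f_j$ or $f_\alpha$ has order greater than $-\nu_\lambda$. By (\ref{eq:local}) this order is a multiple of $\nu_\lambda$, so it is nonnegative. Hence all coefficients lie in $T$, which proves (\ref{eq:basis}).

Substituting $e_\alpha=\mb{I}^{n(\alpha)}x_\alpha$ in (\ref{eq:chevalley}) gives (\ref{eq:brackets}) with
\[\omega^2(\alpha,\beta)=n(\alpha+\beta)-n(\alpha)-n(\beta).\]
This is a coboundary, hence a symmetric cocycle, and it equals (\ref{eq:floor}) by additivity. Its components are $0$ or $1$, because this is true of $\lfloor a+b\rfloor-\lfloor a\rfloor-\lfloor b\rfloor$ for all real $a$ and $b$. If $\Gamma$ contains all exceptional orbits, then $\omega^2=0$ and (\ref{eq:brackets}) are the brackets of $\mf{g}\otimes T$.
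\end{proof}

Let $\Omega'$ index the exceptional orbits outside $\Gamma$, which are the ones where $\alia$ can be evaluated. For $i\in\Omega'$ and $\lambda\in\Gamma_i$ put $\Phi_i=\{\alpha\in\Phi\mid x_\alpha(\lambda)\ne0\}$.

\begin{Corollary}
\label{cor:opposite}
The set $\Phi_i$ is the root system of $\mf{g}^{G_\lambda}$ relative to $\mf{h}(\lambda)$, and
\[\omega^2_i(\alpha,-\alpha)=\begin{cases}0&\text{if }\alpha\in\Phi_i,\\ 1&\text{if }\alpha\notin\Phi_i.\end{cases}\]
\end{Corollary}
\begin{proof}
By (\ref{eq:local}), the generator $\theta$ of $G_\lambda$ fixes $\mf{h}(\lambda)$ pointwise and multiplies $v_\alpha$ by $\zeta^{s_i(\alpha)}$. Each of the conditions $\theta v_\alpha=v_\alpha$, $x_\alpha(\lambda)\neq0$ and $\omega^2_i(\alpha,-\alpha)=0$ is therefore equivalent to $\nu_i\mid s_i(\alpha)$.
\end{proof}

\begin{Corollary}
In the basis (\ref{eq:basis}), the determinant of the Killing form of $\alia$ over $T$ is a nonzero constant times $\prod_{i\in\Omega'}\mb{I}_i^{|\Phi|-|\Phi_i|}$. Furthermore,
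\[\dim_{\mb{C}}\alia/[\alia,\alia]=\sum_{i\in\Omega'}(N-\mathrm{rank}\,\Phi_i).\]
\end{Corollary}
\begin{proof}
In the Chevalley basis of $\mf{L}$ the determinant is a nonzero constant. Passing to the $x_\alpha$ multiplies it by $\prod_\alpha\mb{I}^{-2n(\alpha)}=\prod_\alpha\mb{I}^{\omega^2(\alpha,-\alpha)}$, and Corollary \ref{cor:opposite} applies.

The derived algebra is the $T$-span of the $x_\alpha$ and the $\mb{I}^{\omega^2(\alpha,-\alpha)}h_\alpha$. It contains $J\mf{h}$, where $J=\prod_{i\in\Omega'}\mb{I}_i$. Evaluation at the orbits $\Gamma_i$ identifies $T/JT$ with $\mb{C}^{\Omega'}$, so $\alia/[\alia,\alia]\cong\bigoplus_{i\in\Omega'}\mf{t}/\sum_{\alpha\in\Phi_i}\mb{C}h_\alpha$.
\end{proof}

\section{Concluding Remarks}
The maps $s_i$ enter (\ref{eq:floor}) only modulo $\nu_i$. The proof of Corollary \ref{cor:opposite} shows that these residues are the exponents with which the stabiliser acts on the root spaces of $\mf{h}(\lambda)$. So the local action determines all of $\omega_i^2$, and not just its values on opposite roots.

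The hereditary hypothesis was used only in Lemma \ref{lem:split}, to find a Chevalley basis of $\mf{L}$ with its coroots in $\alia$. Conversely, given such a basis, the rest of the argument yields (\ref{eq:basis}) and (\ref{eq:brackets}), and $\sum_jTh_j$ is then a constant spectrum CSA. We have not addressed the question, raised in \cite{KLS}, of which actions admit one.

\appendix
\section{An Example Illustrating Theorem \ref{thm:main}}
We recover a dihedral algebra of the kind computed in \cite{KLSdih}. Let $\xi$ be a primitive root of unity of order $d\geq2$, and let $G$ be generated by $\lambda\mapsto\xi\lambda$ and $\lambda\mapsto\lambda^{-1}$. These generators act on $\mf{sl}_2(\mb{C})$ by conjugation with $\left(\begin{smallmatrix}\xi&0\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Take $\Gamma=\{0,\infty\}$. The other exceptional orbits are the zero sets of
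\[\mb{I}_b=\lambda^d-2+\lambda^{-d},\qquad \mb{I}_c=\lambda^d+2+\lambda^{-d},\]
and $\nu_b=\nu_c=2$. With $u=\lambda^d-\lambda^{-d}$, a Chevalley basis of $\mf{L}$ is
\[h_1=\begin{pmatrix}0&\lambda\\ \lambda^{-1}&0\end{pmatrix},\qquad
e_\alpha=\frac{u}{2}\begin{pmatrix}1&-\lambda\\ \lambda^{-1}&-1\end{pmatrix},\qquad
e_{-\alpha}=\frac{1}{2u}\begin{pmatrix}1&\lambda\\ -\lambda^{-1}&-1\end{pmatrix}.\]
Since $u^2=\mb{I}_b\mb{I}_c$, we have $s_b(\pm\alpha)=s_c(\pm\alpha)=\pm1$. Rounding gives $x_\alpha=e_\alpha$ and $x_{-\alpha}=\mb{I}_b\mb{I}_c\,e_{-\alpha}$, so that $[x_\alpha,x_{-\alpha}]=\mb{I}_b\mb{I}_c\,h_1$.

\section{The Determinant of Invariant Vectors}
The results on invariant vectors that support the original proof \cite[Theorems 5.2 and 6.4]{KLS} can also be obtained from orders of vanishing.

\begin{Proposition}
Let $V$ be a $G$-module of dimension $r$. Then $W=(V\otimes S)^G$ is a free $T$-module of rank $r$. Let $\lambda\notin\Gamma$, and let the generator $\theta$ of $G_\lambda$ have eigenvalues $\zeta^{m_1},\ldots,\zeta^{m_r}$ on $V$, with $0\le m_k<\nu_\lambda$. Then the determinant of a basis of $W$ has order $\sum_k m_k$ at $\lambda$. If $V$ has a real character, this order equals $\frac12\nu_\lambda\,\mathrm{codim}\,V^{G_\lambda}$.
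\end{Proposition}
\begin{proof}
For an orbit $O\not\subset\Gamma$, the function $\mb{I}_O$ has degree $|G|$ and so generates $\mb{K}$. Thus $T$ is a localisation of $\mb{C}[\mb{I}_O]$, and a principal ideal domain. By Lemma \ref{lem:descent}, $W$ contains an $\mero$-basis of $V\otimes\mero$. Let $\delta\in S$ be its determinant and $W_0$ its $T$-span, and put $D=\prod_{g\in G}\delta\circ g\in T$. Cramer's rule gives $W_0\subset W\subset D^{-1}W_0$, so $W$ is free of rank $r$.

Write $\nu=\nu_\lambda$ and choose a basis of $V$ with $\theta w_k=\zeta^{m_k}w_k$. The $w_k$-component of an element of $W$ contains only powers $z^m$ with $m\ge0$ and $m\equiv m_k \pmod{\nu}$. So the order of the determinant is at least $\sum_km_k$. By interpolation there is $f_k\in S$ that equals $z^{m_k}+O(z^\nu)$ at $\lambda$ and vanishes to order at least $\nu$ on the rest of the orbit. The $r$ vectors
\[\sum_{g\in G}g(w_k\otimes f_k)=\nu z^{m_k}w_k+O(z^\nu)\]
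lie in $W$. Their determinant has order exactly $\sum_km_k$ and is a $T$-multiple of the determinant of a basis, so the bound is attained. For a real character, the multiset of nonzero exponents is stable under $m\mapsto\nu-m$, so their mean is $\nu/2$.
\end{proof}

\end{document}
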